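\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{mclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{myremark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\rds}{{\rm ds}}
\newcommand{\rrk}{{\rm rk}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\arr}{\rightarrowtail}

\title{Uniforming edge colourings on $\omega$-scattered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS 2020 classification 03E02, 05C55, 05C63.
\\ \textsl{Key words: set theory, partition relation, induced Ramsey theorem, well founded trees, locally finite graphs, rayless graphs}}

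\begin{document}

\begin{abstract}
We prove in ZFC that if a graph $G$, of any cardinality, contains no subdivision of the $\aleph_0$-regular tree, then for every cardinal $\mu$ there is a graph $H$ such that every colouring of the edges of $H$ with $\mu$ colours has a monochromatic induced copy of $G$. This covers all locally finite graphs and all graphs with no infinite path. The statement was proved for finite $G$ by Hajnal, and by Hajnal and Komj\'ath it can fail for a graph of size $\aleph_1$. Our theorem answers, for the graphs in this class, Shelah's question on countable graphs and infinitely many colours. We also show that one pair of colours, for edges and for non-edges, can be made to serve all finite ordered graphs at once, and we deduce a result on the independence property.
\end{abstract}

\maketitle

Gruenhut and Shelah \cite{GS}, building on Komj\'ath and Shelah \cite{KS}, carried the Erd\H os--Rado theorem over to well founded trees, and through them to scattered order types. Here we take up the corresponding problem for graphs. Write $H\arr(G)^2_\mu$ if every colouring of the edges of $H$ with $\mu$ colours has a monochromatic induced copy of $G$. Such an $H$ exists when $G$ is countable and $\mu$ is finite, by Erd\H os, Hajnal and P\'osa \cite{EHP}, and when $G$ is finite and $\mu$ is arbitrary, by Hajnal \cite{Ha}. Hajnal and Komj\'ath \cite{HK} showed that consistently there is no $H$ for some $G$ of size $\aleph_1$ and $\mu=2$, while Shelah \cite{Sh289} showed that consistently there is one for all $G$ and $\mu$. What ZFC proves when both $G$ and $\mu$ are infinite has remained unclear. Shelah \cite[Question 8.12]{Sh666} asked about countable $G$; see also \cite[Question 4.15]{Re}.

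We prove that $H$ exists for every $\mu$ whenever $G$ contains no subdivision of the $\aleph_0$-regular tree (Conclusion \ref{scattered}). Like scattered orders, these graphs may have any cardinality and are built along well founded trees. In \cite{GS} the colours may depend on levels in the tree, so that $\aleph_0$ of them survive, whereas here a single colour survives. The proof does not use Hajnal's theorem, and so gives a new proof of it. We colour pairs only, and we do not settle Shelah's question for all countable graphs. Remark \ref{limit} shows where the method stops.

It is convenient to allow several kinds of edges.

\begin{definition}\label{graphs}
Let $\sigma\geq2$ be a cardinal.
\begin{enumerate}
\item A \emph{$\sigma$-graph} is a set $G$ with a labelling $\ell:[G]^2\to\sigma$. Its \emph{edges} are the pairs whose label is not $0$. Paths, neighbours and components refer to these edges. Thus a $2$-graph is an ordinary graph.
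\item An \emph{embedding} of $\sigma$-graphs is an injection preserving all labels, including $0$.
\item $H\arr(G)^2_\mu$ means that for every $c:[H]^2\to\mu$ there are an embedding $\varphi:G\to H$ and a function $d:\sigma\to\mu$ such that
$$c(\varphi(t),\varphi(v))=d(\ell(t,v))\quad\text{for every edge }\set{t,v}\text{ of }G.$$
\item $G$ is \emph{$\omega$-scattered} if no subgraph of $G$, induced or not, is a subdivision of the tree ${}^{\omega>}\omega$, in which each sequence is joined to its immediate successors.
\end{enumerate}
\end{definition}

A subdivision of ${}^{\omega>}\omega$ has an infinite path and a vertex of infinite degree. Hence locally finite graphs and \emph{rayless} graphs (those with no infinite path) are $\omega$-scattered. The partition theorem will be proved for the following wider class.

\begin{definition}\label{layered}
\begin{enumerate}
\item A \emph{break} of a sequence of ordinals $\seq{a_1,\dots,a_k}$ is an index $j<k$ with $a_j\leq a_{j+1}$.
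\item Let $m<\omega$. An \emph{$m$-layering} of a $\sigma$-graph $G$ consists of a well ordering $\prec$ of $G$ and a function $\tau:G\to\omega$ such that for each $t\in G$ the set
$$F_t=\set{v:t\prec v\text{ and }\set{t,v}\text{ is an edge}}$$
satisfies:
\begin{enumerate}
\item $F_t$ is finite, and $\tau(v)<\tau(t)$ for all $v\in F_t$;
\item if $v_1\prec\dots\prec v_k$ list $F_t$, then $\seq{\tau(v_1),\dots,\tau(v_k)}$ has at most $m$ breaks.
\end{enumerate}
\item $G$ is \emph{$m$-layered} if it has an $m$-layering, and \emph{layered} if it is $m$-layered for some $m$.
\end{enumerate}
\end{definition}

The model for this definition is $\rds(\alpha)$, the tree of decreasing sequences of ordinals below $\alpha$.

\begin{obs}\label{examples}
\begin{enumerate}
\item Inserting a term into a sequence raises the number of breaks by at most one. Deleting a term does not raise it.
\item A $\sigma$-graph on a subtree of $\rds(\alpha)$ whose edges all join comparable nodes is $0$-layered.
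\item The result of subdividing every edge of an arbitrary graph once is $1$-layered.
\end{enumerate}
\end{obs}

\begin{proof}
(1) Suppose that $b$ stands between $a$ and $a'$. If $(a,b)$ and $(b,a')$ are both breaks then so is $(a,a')$. If $(a,a')$ is a break then so is one of the other two pairs. The case of an end term is clear.

(2) Let $\eta\prec\nu$ if $\nu$ is a proper initial segment of $\eta$, or if $\eta$ has the smaller entry at the first place where they differ. This is the well ordering $<^2_{\ell x}$ of \cite{GS}. Let $\tau(\eta)$ be the length of $\eta$. Then $F_\eta$ consists of proper initial segments of $\eta$, and $\prec$ lists them by decreasing length.

(3) Put the new vertices first, with $\tau=1$, and give the old ones $\tau=0$.
\end{proof}

The next lemma plays the part that Hausdorff's theorem plays for scattered orders. Ranks and decompositions of this kind are familiar in infinite graph theory, see Schmidt \cite{Sc} and Seymour and Thomas \cite{ST}. We prove the form that we need.

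\begin{lemma}\label{structure}
Every $\omega$-scattered $\sigma$-graph $G$ is $1$-layered.
\end{lemma}

\begin{proof}
For $x\in G$ and $X\subseteq G$, an \emph{$(x,X)$-fan} is a set of paths from $x$ to $X\setminus\set{x}$, any two of which meet only in $x$. Let $V_0=G$, let $V_{\alpha+1}$ be the set of $x\in V_\alpha$ for which there is an infinite $(x,V_\alpha)$-fan, and take intersections at limits.

Suppose that $V_\alpha=V_{\alpha+1}\neq\emptyset$. List ${}^{\omega>}\omega$ in type $\omega$, each sequence after its initial segments, and map it into $V_\alpha$ by induction, as follows. Send the root to any point of $V_\alpha$. At a later step only finitely many vertices have been used. If $x$ is the image of the predecessor of the current sequence, then some path of an infinite $(x,V_\alpha)$-fan contains no used vertex other than $x$. Add this path, and send the current sequence to its other end. We obtain a subdivision of ${}^{\omega>}\omega$, a contradiction. So the $V_\alpha$ are eventually empty, and we can define $\rrk(x)$ as the ordinal $\alpha$ with $x\in V_\alpha\setminus V_{\alpha+1}$.

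If $\rrk(x)\leq\beta$, a maximal $(x,V_\beta)$-fan is finite. Let $S(x,\beta)$ be the set of vertices other than $x$ on such a fan. By maximality:
\begin{enumerate}
\item[$(*)_1$] $S(x,\beta)$ is finite and meets every path from $x$ to $V_\beta\setminus\set{x}$.
\end{enumerate}
We prove the following by induction on $\gamma$. The lemma follows by applying it to the components of $G$ and placing them one after another.
\begin{enumerate}
\item[$(*)_2$] If $C\subseteq G$ is non-empty and connected, all its vertices have rank $<\gamma$, and $N<\omega$, then the $\sigma$-graph induced on $C$ has a $1$-layering with all values of $\tau$ at least $N$.
\end{enumerate}

Given $C$, we define finite sets $L_n\subseteq C$, the \emph{layers}, and sets $U_n\subseteq C$ disjoint from $L_0\cup\dots\cup L_n$, so that
\begin{enumerate}
\item[$(*)_3$] every neighbour in $C$ of a vertex of $U_n$ belongs to $U_n\cup L_n$.
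\end{enumerate}
Let $L_0$ be a singleton and $U_0=C\setminus L_0$. If $L_n=\emptyset$, then $U_n=\emptyset$ because $C$ is connected, and we let all later sets be empty. Otherwise let $\beta_n<\gamma$ be the largest rank of a vertex of $L_n$, and put
$$L_{n+1}=U_n\cap\bigcup_{x\in L_n}S(x,\beta_n).$$
Let $U_{n+1}$ be the union of those components of $U_n\setminus L_{n+1}$ which meet $V_{\beta_n}$. Call the other components the \emph{pockets of stage $n$}. No vertex of $U_{n+1}$ is adjacent to a vertex $x\in L_n$. Indeed, there would then be a path from $x$ to $V_{\beta_n}$ whose remaining vertices lie in $U_n\setminus L_{n+1}$, contrary to $(*)_1$. So $(*)_3$ holds for $n+1$.

A path in $C$ from $U_{n+1}$ to $L_0$ must pass through $L_{n+1}\subseteq U_n$. By induction, the vertices of $U_n$ are at distance greater than $n$ from $L_0$ in $C$, and so $\bigcap_nU_n=\emptyset$. Thus the layers and the pockets partition $C$. From $(*)_3$ and the definition of the pockets we get:
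\begin{enumerate}
\item[$(*)_4$] an edge with both ends in layers lies inside some $L_n\cup L_{n+1}$;
\item[$(*)_5$] a pocket $Q$ of stage $n$ is connected, its vertices have rank $<\beta_n$, and its neighbours in $C\setminus Q$ lie in $L_n\cup L_{n+1}$.
\end{enumerate}

Order the union of the layers by $\prec$ so that the layers appear in the order
$$L_0,\ L_2,\ L_1,\ L_4,\ L_3,\ L_6,\ L_5,\ \dots$$
Choose values $\tau\geq N$ which decrease strictly along $\prec$ inside each layer, and which increase from one layer to the next in the order
$$L_1,\ L_0,\ L_3,\ L_2,\ L_5,\ L_4,\ \dots$$
Of two consecutive layers $L_n,L_{n+1}$, the one with even index comes first in $\prec$ and has the larger values of $\tau$. Hence
\begin{enumerate}
\item[$(*)_6$] $\tau$ is strictly decreasing along $\prec$ on each $L_n\cup L_{n+1}$.
\end{enumerate}
By $(*)_5$ and the induction hypothesis, each pocket of stage $n$ has a $1$-layering whose values of $\tau$ exceed those on $L_n\cup L_{n+1}$. Arrange the pockets, so ordered, in a well ordered sequence, and put all of them before the layers.

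We check Definition \ref{layered}(2) in $C$. Clause (a) follows from $(*)_4$--$(*)_6$ and the choice of $\tau$ on the pockets. For (b), first let $t\in L_n$. If $n$ is odd then $F_t\subseteq L_n$, and there is no break. If $n$ is even then $F_t$ consists of a subset of $L_n\cup L_{n-1}$ followed by a subset of $L_{n+1}$, where $L_{-1}=\emptyset$. By $(*)_6$ there is at most one break. Finally let $t$ lie in a pocket $Q$ of stage $n$. Then $F_t$ consists of $F_t\cap Q$, which has at most one break, followed by a subset of $L_n\cup L_{n+1}$. On the latter $\tau$ is decreasing and is smaller than on $Q$, so no break is added.
\end{proof}

The only partition theorem we quote is the following case of the Erd\H os--Rado theorem \cite{ER}.

\begin{theorem}\label{ER}
If $\theta$ is an infinite cardinal, then every colouring of the four-element subsets of $\beth_3(\theta)^+$ with $\theta$ colours has a homogeneous set of order type $\theta^+$.
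\end{theorem}

Our main result is this.

\begin{mclaim}\label{main}
Let $\kappa$ be an infinite cardinal and $2\leq\sigma\leq\kappa$. There is a well ordered $\sigma$-graph $H$ such that
\begin{enumerate}
\item $H\arr(G)^2_\kappa$ for every layered $\sigma$-graph $G$ with $|G|\leq\kappa$;
\item for any given layering $(\prec,\tau)$ of $G$, the embedding in (1) can be chosen increasing from $(G,\prec)$ to $H$.
\end{enumerate}
\end{mclaim}

\begin{proof}
Let $\nu=\beth_4(\kappa)^+$. Define an increasing continuous sequence of cardinals $\seq{\lambda_\xi:\xi\leq\nu}$ by $\lambda_0=\nu$ and $\lambda_{\xi+1}=(2^{\lambda_\xi})^+$. Let $\lambda=\lambda_\nu$, and let $I_\xi$ be the interval $[\lambda_\xi,\lambda_{\xi+1})$.

The proof rests on two lemmas. The first constructs $H$. It yields vertices $x_{\alpha,e}$, where $e$ prescribes the labels from this vertex to the higher ones, such that the colour of a pair does not depend on the $e$ of its upper end. The point is that every vertex carries a guess about the behaviour of the colouring on each lower block. The diagonal argument is the usual one for colourings of points in a lexicographic power (compare \cite[Section 3]{LW}).

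\begin{lemma}\label{guess}
There is a well ordered $\sigma$-graph $H$ with the following property. For every $c:[H]^2\to\kappa$ there are vertices $x_{\alpha,e}\in H$ and colours $c^*(\alpha,e,\beta)<\kappa$, for $\alpha<\beta<\lambda$ and $e\in{}^\lambda\sigma$, such that whenever $\alpha<\beta<\lambda$ and $e,e'\in{}^\lambda\sigma$:
\begin{enumerate}
\item[(a)] $x_{\alpha,e}$ precedes $x_{\beta,e'}$;
\item[(b)] $\ell(x_{\alpha,e},x_{\beta,e'})=e(\beta)$;
\item[(c)] $c(x_{\alpha,e},x_{\beta,e'})=c^*(\alpha,e,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define sets $K_\alpha$ and $H_\alpha$ by induction on $\alpha<\lambda$. Let $K_\alpha$ be the set of all functions from $H_{<\alpha}=\bigcup_{\gamma<\alpha}H_\gamma$ to $\kappa$. Let $H_\alpha$ be the set of all triples $(\alpha,w,h)$ with
$$w\in\prod_{\gamma<\alpha}K_\gamma\qquad\text{and}\qquad h:K_\alpha\times\lambda\to\sigma.$$
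Let $H=\bigcup_{\alpha<\lambda}H_\alpha$, well ordered so that $H_\alpha$ precedes $H_\beta$ for $\alpha<\beta$. Pairs inside one $H_\alpha$ get the label $0$, and for $\alpha<\beta$ we let
$$\ell\big((\alpha,w,h),(\beta,w',h')\big)=h(w'(\alpha),\beta).$$

Let $c:[H]^2\to\kappa$ be given. For $y\in H_\alpha$ let $b(y)\in K_\alpha$ be the function $x\mapsto c(x,y)$. We choose $k_\alpha\in K_\alpha$ by induction on $\alpha$ so that, with $w_\alpha=\seq{k_\gamma:\gamma<\alpha}$,
\begin{enumerate}
\item[$\circledast_1$] for every $e\in{}^\lambda\sigma$ there is $h$ such that $h(k_\alpha,\cdot)=e$ and $b(\alpha,w_\alpha,h)=k_\alpha$.
\end{enumerate}
Suppose that at stage $\alpha$ no $k\in K_\alpha$ will do. For each $k$ choose $e_k$ witnessing this, and define $h$ by $h(k,\cdot)=e_k$ for all $k\in K_\alpha$. Now let $k=b(\alpha,w_\alpha,h)$. Then $h$ contradicts the choice of $e_k$. So the induction can be carried out.

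Let $x_{\alpha,e}=(\alpha,w_\alpha,h)$ with $h$ as in $\circledast_1$, and let $c^*(\alpha,e,\beta)=k_\beta(x_{\alpha,e})$. Clause (a) is clear. Clause (b) holds because $w_\beta(\alpha)=k_\alpha$, and clause (c) because $b(x_{\beta,e'})=k_\beta$.
\end{proof}

The second lemma is a variant of the canonization lemma of Erd\H os, Hajnal and Rado \cite{EHR}. In place of a bound on the length of the tuples we have a bound on the number of breaks in a second index.

\begin{lemma}\label{cells}
Let $m<\omega$ and let $f$ be a function on $[\lambda]^{<\aleph_0}$ with at most $2^\nu$ values. There are sets $D(\xi,a)\subseteq I_\xi$ of cardinality $\lambda_{\xi+1}$, for $\xi,a<\nu$, such that
$$f(p\cup\set{x_1,\dots,x_k})=f(p\cup\set{y_1,\dots,y_k})$$
whenever
\begin{enumerate}
\item[(a)] $\xi_1<\dots<\xi_k<\nu$ and $p$ is a finite subset of $\lambda_{\xi_1}$;
\item[(b)] $\seq{a_1,\dots,a_k}\in{}^k\nu$ has at most $m$ breaks;
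\item[(c)] $x_j,y_j\in D(\xi_j,a_j)$ for $1\leq j\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_{-1}(\xi,a)=I_\xi$. By induction on the pairs $(n,a)\in(m+1)\times\nu$, ordered lexicographically, we choose for all $\xi<\nu$ a set $D_n(\xi,a)\subseteq D_{n-1}(\xi,a)$ of cardinality $\lambda_{\xi+1}$ and a point $r_n(\xi,a)\in D_n(\xi,a)$. Let $R_{n,a}$ be the set of all the points chosen at stages before $(n,a)$, so $|R_{n,a}|\leq\nu$. We demand:
\begin{enumerate}
\item[$\circledast_2$] $f(q\cup\set{x})=f(q\cup\set{y})$ for all $x,y\in D_n(\xi,a)$ and all finite $q\subseteq\lambda_\xi\cup R_{n,a}$.
\end{enumerate}
This is possible, because there are at most $2^{\lambda_\xi}$ functions $q\mapsto f(q\cup\set{x})$ and $\lambda_{\xi+1}=(2^{\lambda_\xi})^+$. Let $D(\xi,a)=D_m(\xi,a)$.

Assume (a)--(c). Let $n_j\leq m$ be the number of breaks of $\seq{a_j,\dots,a_k}$, and let $z_j=r_{n_j}(\xi_j,a_j)$. For $j<k$, either $n_j=n_{j+1}+1$, or $n_j=n_{j+1}$ and $a_j>a_{j+1}$. So the pairs $(n_j,a_j)$ decrease lexicographically as $j$ increases, and therefore $z_{j+1},\dots,z_k\in R_{n_j,a_j}$. Also $p\cup\set{x_1,\dots,x_{j-1}}\subseteq\lambda_{\xi_j}$ and $x_j,z_j\in D_{n_j}(\xi_j,a_j)$. By $\circledast_2$,
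$$f(p\cup\set{x_1,\dots,x_j,z_{j+1},\dots,z_k})=f(p\cup\set{x_1,\dots,x_{j-1},z_j,\dots,z_k}).$$
Using this for $j=k,\dots,1$ we get $f(p\cup\set{x_1,\dots,x_k})=f(p\cup\set{z_1,\dots,z_k})$. The same holds for the $y_j$, with the same points $z_j$.
\end{proof}

We show that the $H$ of Lemma \ref{guess} is as required. Let $(\prec,\tau)$ be an $m$-layering of $G$, where $|G|\leq\kappa$. Let $c:[H]^2\to\kappa$, and let $x_{\alpha,e}$ and $c^*$ be given by Lemma \ref{guess}. We have to find an index $\alpha_t$ and a function $e_t$ for each $t\in G$.

Call $e\in{}^\lambda\sigma$ \emph{small} if $e(\beta)\neq0$ for at most $\nu$ ordinals $\beta$. A \emph{problem} is a tuple $P=(\alpha,\bar\beta,\bar\rho,\bar\imath)$, where for some $k<\omega$
$$\alpha<\beta_1<\dots<\beta_k<\lambda,\qquad\bar\rho\in{}^k\sigma,\qquad\bar\imath\in{}^k\kappa.$$
A \emph{solution} of $P$ is a small $e$ such that
$$e(\beta_j)=\rho_j\quad\text{and}\quad c^*(\alpha,e,\beta_j)=i_j\qquad(1\leq j\leq k).$$
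For every problem $P$ which has a solution, fix one and call it $e_P$.

For $\alpha<\beta_1<\dots<\beta_k<\lambda$ let $f(\set{\alpha,\beta_1,\dots,\beta_k})$ be the pair $(A,B)$, where
\begin{enumerate}
\item[$\circledast_3$] $A$ is the set of $(\bar\rho,\bar\imath)\in{}^k\sigma\times{}^k\kappa$ such that $(\alpha,\bar\beta,\bar\rho,\bar\imath)$ has a solution;
\item[$\circledast_4$] $B$ is the set of $(j,\bar\rho,\bar\imath)$, with $1\leq j\leq k$ and $\bar\rho,\bar\imath$ of length $k-1$, such that the problem $P=(\alpha,\bar\beta^{(j)},\bar\rho,\bar\imath)$ has a solution and $e_P(\beta_j)\neq0$. Here $\bar\beta^{(j)}$ is $\bar\beta$ with $\beta_j$ deleted.
\end{enumerate}
Let $f(\emptyset)=0$. The function $f$ has at most $2^\kappa$ values. Apply Lemma \ref{cells} to it, with $m+1$ in place of $m$, to get the sets $D(\xi,a)$.

Each of these sets has more than $\nu$ elements, so we can choose pairwise distinct points
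$$g(\xi,a,\rho)\in D(\xi,a)\qquad(\xi,a<\nu,\ \rho<\sigma).$$
Define $e^*\in{}^\lambda\sigma$ by $e^*(g(\xi,a,\rho))=\rho$, and let $e^*$ be $0$ elsewhere. Then $e^*$ is small. Colour each quadruple $a'<a<\xi<\xi'<\nu$ by the function
$$\rho\mapsto c^*\big(g(\xi,a,0),\,e^*,\,g(\xi',a',\rho)\big)\qquad(\rho<\sigma).$$
There are at most $2^\kappa$ colours. By Theorem \ref{ER} for $\theta=2^\kappa$, there are $Y\subseteq\nu$ of order type $\kappa^+$ and $d:\sigma\to\kappa$ such that
\begin{enumerate}
\item[$\circledast_5$] $c^*\big(g(\xi,a,0),e^*,g(\xi',a',\rho)\big)=d(\rho)$ for all $a'<a<\xi<\xi'$ in $Y$ and all $\rho<\sigma$.
\end{enumerate}
For $t\in G$ let $a_t$ be the $\tau(t)$-th element of $Y$. Choose $\xi_t\in Y$ above the first $\omega$ elements of $Y$, so that $t\mapsto\xi_t$ is strictly increasing on $(G,\prec)$. Put
$$\alpha_t=g(\xi_t,a_t,0).$$
As $\alpha_t\in I_{\xi_t}$, the map $t\mapsto\alpha_t$ is strictly increasing as well.

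Fix $t\in G$. Let $v_1\prec\dots\prec v_k$ list $F_t$, let $\rho_j=\ell(t,v_j)$ and $i_j=d(\rho_j)$, and consider the problem
$$P_t=(\alpha_t,\seq{\alpha_{v_1},\dots,\alpha_{v_k}},\bar\rho,\bar\imath).$$
\begin{enumerate}
\item[$\circledast_6$] $P_t$ has a solution.
\end{enumerate}
This is trivial if $k=0$. Otherwise let $\beta_j=g(\xi_{v_j},a_{v_j},\rho_j)$. By Definition \ref{layered}(2)(a) we have $a_{v_j}<a_t<\xi_t<\xi_{v_j}$. So by $\circledast_5$ the function $e^*$ is a solution of $(\alpha_t,\bar\beta,\bar\rho,\bar\imath)$. Both $\beta_j$ and $\alpha_{v_j}$ belong to $D(\xi_{v_j},a_{v_j})$, the sequence $\seq{a_{v_1},\dots,a_{v_k}}$ has at most $m$ breaks, and $\alpha_t<\lambda_{\xi_{v_1}}$. Lemma \ref{cells} with $p=\set{\alpha_t}$ gives
$$f(\set{\alpha_t,\beta_1,\dots,\beta_k})=f(\set{\alpha_t,\alpha_{v_1},\dots,\alpha_{v_k}}),$$
and $\circledast_6$ follows by $\circledast_3$.

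Let $e_t=e_{P_t}$. It remains to see that $e_t$ creates no unwanted edges.
\begin{enumerate}
\item[$\circledast_7$] If $t\prec u$ and $u\notin F_t$, then $e_t(\alpha_u)=0$.
\end{enumerate}
List $F_t\cup\set{u}$ in $\prec$-increasing order, and let $u$ be the $j$-th term. By Observation \ref{examples}(1), the corresponding sequence of ordinals $a_v$ has at most $m+1$ breaks. So by Lemma \ref{cells}, again with $p=\set{\alpha_t}$, the value
$$f(\set{\alpha_t,\alpha_{v_1},\dots,\alpha_{v_k}}\cup\set{y})=(A,B)$$
is the same for all $y\in D(\xi_u,a_u)$. Each such $y$ lies in $I_{\xi_u}$, so it occupies the $j$-th place after $\alpha_t$, and deleting it leaves the ordinals of $P_t$. Hence by $\circledast_4$
$$(j,\bar\rho,\bar\imath)\in B\iff e_t(y)\neq0.$$
If $e_t(\alpha_u)\neq0$, it follows that $e_t$ is non-zero on all of $D(\xi_u,a_u)$. This set has more than $\nu$ elements and $e_t$ is small, a contradiction. This proves $\circledast_7$.

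Finally define $\varphi(t)=x_{\alpha_t,e_t}$. By Lemma \ref{guess}(a), $\varphi$ is strictly increasing. Let $t\prec v$. By Lemma \ref{guess}(b) the label of $\set{\varphi(t),\varphi(v)}$ is $e_t(\alpha_v)$. If $v\notin F_t$, this is $0=\ell(t,v)$ by $\circledast_7$. If $v\in F_t$, it is $\ell(t,v)$ because $e_t$ is a solution of $P_t$. In the latter case Lemma \ref{guess}(c) also gives
$$c(\varphi(t),\varphi(v))=c^*(\alpha_t,e_t,\alpha_v)=d(\ell(t,v)).$$
So $\varphi$ and $d$ are as required.
\end{proof}

\begin{conclusion}\label{scattered}
Let $\mu$ be any cardinal.
\begin{enumerate}
\item For every $\omega$-scattered $\sigma$-graph $G$ there is a $\sigma$-graph $H$ with $H\arr(G)^2_\mu$. In particular this holds for every locally finite graph and every rayless graph.
\item For every cardinal $\chi$ there is a graph $H$ such that, in every colouring of its edges with $\mu$ colours, one and the same colour contains induced copies of all $\omega$-scattered graphs with at most $\chi$ vertices.
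\end{enumerate}
\end{conclusion}

\begin{proof}
For (1), use Lemma \ref{structure} and Main Claim \ref{main} with $\kappa=|G|+\sigma+\mu+\aleph_0$. For (2), apply (1) to the disjoint union of representatives of all these graphs. The union is $\omega$-scattered, since a subdivision of ${}^{\omega>}\omega$ is connected.
\end{proof}

\begin{myremark}\label{limit}
Not every countable graph is layered. Let $G$ have as vertices the natural numbers and, separately, the finite sets of natural numbers, with $n$ joined to $s$ when $n\in s$. Suppose that $(\prec,\tau)$ is an $m$-layering of $G$. By Ramsey's theorem there are natural numbers $n_1\prec\dots\prec n_{m+2}$ on which $\tau$ is non-decreasing. They have infinitely many common neighbours and each $F_{n_j}$ is finite, so some common neighbour $s$ precedes all of them. By Observation \ref{examples}(1), $F_s$ has at least $m+1$ breaks, a contradiction. To treat this $G$ by our method one would need infinitely many rounds of shrinking in Lemma \ref{cells}, and the intersections could then be empty. We do not know whether ZFC provides an $H$ with $H\arr(G)^2_{\aleph_0}$ for this graph.
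\end{myremark}

Labels let us control the non-edges of finite graphs too. Part (1) below is the case of pairs of the statement needed to build indiscernibles indexed by ordered graphs while omitting types (see \cite{Sh289} and \cite{Bo}).

\begin{conclusion}\label{finite}
For every cardinal $\mu\geq1$ there is a well ordered graph $H$ with the following properties.
\begin{enumerate}
\item For every $c:[H]^2\to\mu$ there are $i_1,i_2<\mu$ such that every finite ordered graph has an order preserving induced copy in $H$ whose edges all have colour $i_1$ and whose non-edges all have colour $i_2$.
\item Let $M$ be a model, let $\bar a_x$ for $x\in H$ be tuples from $M$, and let $\psi_i$ for $i<\mu$ be formulas. Suppose that for $x<y$ in $H$,
$$\set{x,y}\text{ is an edge}\iff M\models\bigvee_{i<\mu}\psi_i(\bar a_x,\bar a_y).$$
Then one of the $\psi_i$ has the independence property in ${\rm Th}(M)$.
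\end{enumerate}
\end{conclusion}

\begin{proof}
Regard each finite ordered graph as a $3$-graph, with label $1$ on its edges and label $2$ on its non-edges. Let $G$ be the disjoint union of representatives of all of them, placed one after another, with label $0$ between different parts. Any $\tau$ which is strictly decreasing on each part gives a $0$-layering. Take the $3$-graph of Main Claim \ref{main} for $\kappa=\mu+\aleph_0$, and let $H$ be the ordered graph formed by its pairs of label $1$. Then (1) holds with $i_1=d(1)$ and $i_2=d(2)$.

For (2), colour an edge $x<y$ by the least $i$ with $M\models\psi_i(\bar a_x,\bar a_y)$, and colour the non-edges by $0$. Let $i_1$ be as in (1). For $n<\omega$ apply (1) to the graph consisting of $n$ points followed by the $2^n$ subsets of these points, joined by membership. We get $x_j$ for $j<n$ and $y_s$ for $s\subseteq n$. If $j\in s$ then $M\models\psi_{i_1}(\bar a_{x_j},\bar a_{y_s})$. If $j\notin s$ then $\set{x_j,y_s}$ is not an edge, so $\psi_{i_1}(\bar a_{x_j},\bar a_{y_s})$ fails. Since $i_1$ does not depend on $n$, the formula $\psi_{i_1}$ has the independence property.
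\end{proof}

\end{document}
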